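# Bifurcation of Nonlinear Bloch Waves with Irrational Wave Vectors in the Gross–Pitaevskii Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study small stationary solutions of the Gross–Pitaevskii equation with a periodic potential that are close to a superposition of $N$ Bloch waves. Dohnal and Uecker justified the algebraic coupled mode equations for such superpositions when the wave vectors are rational and symmetric under $k\mapsto-k$. We remove both assumptions. For a bounded potential in dimension $d\ge2$, every frequency, and almost every $N$-tuple of regular points of the level set, each non-degenerate solution of the coupled mode equations yields an exact quasi-periodic solution. The error is $O(\varepsilon^3)$, and the admissible amplitudes $\varepsilon$ have density one at zero. A one-dimensional example shows that an exceptional set of wave vectors cannot be avoided in general.

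## 1. Introduction

Time-harmonic waves in photonic lattices, and stationary Bose–Einstein condensates in optical lattices, are modeled by the Gross–Pitaevskii equation
$$\omega\phi+\Delta\phi-V(x)\phi-\sigma|\phi|^2\phi=0,\qquad x\in\mathbb R^d, \tag{1.1}$$
with $\sigma=\pm1$ and a real, $2\pi\mathbb Z^d$-periodic potential $V$. We are interested in *nonlinear Bloch waves* (NLBs). These are solutions with
$$\phi\sim\varepsilon\sum_{j=1}^NA_j\xi_j,\qquad \omega=\omega_*+\varepsilon^2\Omega,$$
where the *carriers* $\xi_j$ are linear Bloch waves at the frequency $\omega_*$, and the amplitudes $A_j$ solve the algebraic coupled mode equations (ACMEs).

Dohnal and Uecker [DU, Theorem 1] proved that reversible non-degenerate solutions of the ACMEs give NLBs with an error $O(\varepsilon^3)$. Besides a non-resonance condition (their (H5)), they assume that the wave vectors are rational (H4) and form a symmetric set (H6). Their NLBs are therefore periodic, and they single out the removal of (H4) as a major improvement to be made. Without (H4), the nonlinearity generates infinitely many wave vectors. Typically these accumulate at the level set of the band structure, which produces small divisors.

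Quasi-periodic solutions are known in several related settings. For $d=1$, KAM theory for ordinary differential equations applies; see [NPYC]. Karpeshina, Kim and Shterenberg [KKS] construct solutions with one wave vector, close to a plane wave of high energy, for $d=2,3$. The closest result is due to Wang [W]. It treats $V=0$ in every dimension and constructs even solutions bifurcating from a product of cosines, for most frequency vectors in an open set. We know of no result for several carriers with incommensurate wave vectors, a non-constant potential and $d\ge2$.

### 1.1. Linear Bloch Waves

Let $V\in L^q_{\rm loc}$ with $q\ge2$ and $q>d/2$. To accommodate rational relations between wave vectors, we allow a supercell $\mathbb T=\mathbb R^d/2\pi\Gamma$, where $\Gamma\subset\mathbb Z^d$ has finite index. Let $X=C(\mathbb T)$, and let $\langle\cdot,\cdot\rangle$ be the $L^2(\mathbb T)$ product, normalized by $\langle1,1\rangle=(2\pi)^d$. A Bloch wave is a function $p(x)e^{ik\cdot x}$, where $p$ is an eigenfunction of
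$$H(k)=(-i\nabla+k)^2+V\quad\text{on }\mathbb T .$$
For large $c_0$, the operator $(H(k)+c_0)^{-1}$ maps $L^q$ to $W^{2,q}$, so it is compact on $X$. It is holomorphic in $k$ near $\mathbb R^d$. Since $H(k+h)=e^{-ih\cdot x}H(k)e^{ih\cdot x}$ for $h\in\mathbb Z^d$, it is bounded on a strip around $\mathbb R^d$, together with its derivative.

The level set $\Sigma_\omega$ consists of those $k$ for which $\omega$ is an eigenvalue of $H(k)$. Its regular part $\Sigma_\omega^{\rm reg}$ consists of the points where this eigenvalue is simple and has a non-zero gradient, the group velocity.

We use the analytic Fredholm theorem in the following form. An analytic family "identity plus compact" on a connected open set is either nowhere invertible, or invertible outside a proper analytic subset.

### 1.2. The Bifurcation Problem

We write the wave vectors generated by the nonlinearity as $k_m=k_0+\kappa m$, $m\in\mathbb Z^r$, with a real $d\times r$ matrix $\kappa$. The carriers are $\xi_j=p_je^{ik_{a_j}\cdot x}$, with *labels* $a_j\in\mathbb Z^r$. The data $\omega_*,k_0,\kappa,p_j$ depend on a parameter $t\in\mathbb R^n$, for instance on the position of the carriers on a level set. The number $\Omega\in\mathbb R$ is fixed.

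Given amplitudes $A(t)$, put $u^0_m=\sum_{j:\,a_j=m}A_jp_j$. We call $(\varepsilon,t)$ *admissible*, with constant $C$, if system (2.1) below has a solution $(u_m)$ with
$$\sum_me^{|m|^{1/2}}\|u_m-u_m^0\|_\infty\le C\varepsilon^2 .$$
In that case
$$\phi=\varepsilon\sum_{m\in\mathbb Z^r}u_m(x)e^{ik_m\cdot x}\tag{1.2}$$
solves (1.1) with $\omega=\omega_*+\varepsilon^2\Omega$, and
$$\sup_{\mathbb R^d}\Big|\phi-\varepsilon\sum_jA_j\xi_j\Big|\le C\varepsilon^3.\tag{1.3}$$
If also $V\in H^{s-2}$ with $s\ge2$ and $s>d/2$, elliptic regularity gives the same rate in $H^s$ of a period cell, which is the norm used in [DU].

Our assumptions (A1)–(A4) are listed in §3, and non-degeneracy is defined in §2.

**Theorem 1.** *Assume (A1)–(A4), and let $A^0$ be a non-degenerate solution of the ACMEs at $t_0$. There are a cube $U$ centered at $t_0$, an analytic family $A(t)$ of solutions of the ACMEs with $A(t_0)=A^0$, and a constant $C$, such that the following holds.*

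*(a) The measure of $\{t\in U:(\varepsilon,t)\text{ is not admissible}\}$ tends to $0$ as $\varepsilon\to0$.*

*(b) For almost every $t\in U$, the non-admissible $\varepsilon\in(0,1)$ form a set of finite logarithmic measure $\int d\varepsilon/\varepsilon$. In particular, the admissible $\varepsilon$ have density one at $0$.*

*(c) If $r=0$ (the rational case), every $(\varepsilon,t)$ with small $\varepsilon$ is admissible.*

We say that a solution of the ACMEs *persists* if the conclusion of (b) holds for it with some $C$.

**Corollary 2.** *Let $V$ be bounded.*

*(i) Let $d\ge2$, $N\ge2$ and $\omega_*\in\mathbb R$. For almost every $(k^{(1)},\dots,k^{(N)})\in(\Sigma^{\rm reg}_{\omega_*})^N$, every non-degenerate solution of the ACMEs persists.*

*(ii) Let $d\ge2$ and $N\ge1$, or $d=N=1$. For almost every $\omega_*$ and almost every such tuple, the same holds for the $2N$ wave vectors $\pm k^{(j)}$, provided they satisfy the non-resonance condition (A3).*

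Part (i) needs no rationality, symmetry, reversibility or non-resonance hypothesis. We show in §7 that non-degenerate solutions with all $A_j\ne0$ exist for every $N$ as soon as $\Sigma^{\rm reg}_{\omega_*}\ne\emptyset$.

One might hope to replace "almost every $t$" by "every $t$". This is false.

**Theorem 3.** *Let $d=1$, $\sigma=\Omega=-1$ and $V=\beta V_0$, where $V_0=\sum_{j\ge1}2^{-j}\cos jx$. For all but countably many $\beta\in\mathbb R$, there is a dense $G_\delta$ set of irrational $k\in(0,\frac12)$ with the following property. The first-band Bloch waves at $\pm k$ satisfy (A1)–(A4), and the ACMEs have a non-degenerate solution with $A_1=A_2>0$. Yet, for every $C$, the set of $\varepsilon$ for which (1.1) has any solution satisfying (1.3) has lower density zero at $0$.*

We do not know whether, for $d\ge2$ and almost every $t$, exceptional values of $\varepsilon$ really occur. We also do not cover the potentials rougher than $L^2$ that [DU] admits for $d\le3$.

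The proof of Theorem 1 follows the Craig–Wayne–Bourgain method [CW, B1]. Combining Cartan's estimate with resonance-free annuli is an idea of Bourgain [B2], developed in [JLS] and used in [W]. Lemma 7 and Proposition 8 are versions of his semi-algebraic lemmas, which we prove for wave vectors confined to a submanifold. Because the fibers are infinite dimensional, we work with approximate right inverses instead of Green's functions of boxes. The auxiliary term in §3 is a counterterm in the sense of Moser [M]. Theorem 3 rests on a Poincaré–Melnikov argument.

### 1.3. The Structure of the Paper

We derive the ACMEs in §2. In §3 we state the assumptions and treat the resonant modes. Section 4 contains the measure estimates and §5 the multiscale construction. The proof of Theorem 1 is completed in §6. Corollary 2 is proved in §7, and Theorem 3 in §8.

## 2. Formal Asymptotics

Let $u^*_m=\overline{u_{-m}}$, and let $*$ denote convolution on $\mathbb Z^r$. The function (1.2) solves (1.1) if
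$$(H(k_m)-\omega_*)u_m+\varepsilon^2(\sigma\,u*u*u^*-\Omega u)_m=0,\qquad m\in\mathbb Z^r.\tag{2.1}$$
Insert $u=u^0+O(\varepsilon^2)$ and test the equation for $m=a_j$ with $p_j$. At order $\varepsilon^2$ we obtain the ACMEs
$$\mathbf F_j(A,t):=\sigma\sum_{a_\alpha-a_\beta+a_\gamma=a_j}\langle p_\alpha\overline{p_\beta}p_\gamma,p_j\rangle A_\alpha\overline{A_\beta}A_\gamma-\Omega A_j=0 .\tag{2.2}$$

We regard $\mathbb C^N$ as a real Euclidean space. Then $\mathbf F$ is the gradient of a function that is invariant under $A_j\mapsto e^{i(\nu_0+\nu'\cdot a_j)}A_j$, for $\nu=(\nu_0,\nu')\in\mathbb R^{1+r}$. Let $T_\nu$ be the skew-symmetric generators of this action. Let $\Pi_0$ be the orthogonal projection onto $\{T_\nu A^0:\nu\in\mathbb R^{1+r}\}$.

**Definition.** A solution $A^0$ of (2.2) at $t_0$ is *non-degenerate* if $\ker D_A\mathbf F(A^0,t_0)=\operatorname{Ran}\Pi_0$.

For $r=0$ and $A^0\neq0$ this is the definition in [DU]. Since the Jacobian is symmetric, non-degeneracy implies that $D_A\mathbf F(A^0,t_0)+\Pi_0$ is invertible.

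**Lemma 4.** *Let $A^0$ be non-degenerate.*

*(i) If $B$ is close to $A^0$, and $e\in\operatorname{Ran}\Pi_0$ is orthogonal to all $T_\nu B$, then $e=0$.*

*(ii) $A^0$ extends to an analytic family $A(t)$ of solutions. Up to the symmetries, these are the only solutions near $(A^0,t_0)$.*

*Proof.* (i) Write $e=T_\nu A^0$ with $|\nu|\le C|e|$. Then $0=(e,T_\nu B)\ge|e|^2(1-C|B-A^0|)$.

(ii) Solve $\mathbf F(A,t)+\Pi_0(A-A^0)=0$ by the implicit function theorem. As $\mathbf F(A,t)\perp T_\nu A$, part (i) gives $\Pi_0(A-A^0)=0$. Conversely, on the orbit of any nearby solution, the point nearest to $A^0$ satisfies $\Pi_0(A-A^0)=0$, because $T_\nu$ is skew. This point is therefore $A(t)$. ∎

## 3. Solution Ansatz, Assumptions, Lyapunov–Schmidt Decomposition

We assume the following.

- **(A1)** $V$ is real, $2\pi\mathbb Z^d$-periodic, and in $L^q_{\rm loc}$ with $q\ge2$, $q>d/2$.
- **(A2)** The functions $\omega_*(t)$, $k_0(t)$, $\kappa(t)$ and $p_j(t)\in X$ are real analytic near $t_0$, and $H(k_{a_j})p_j=\omega_*p_j$. The $p_j$ with a common label are orthonormal.
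- **(A3)** At $t=t_0$, $\ker(H(k_m)-\omega_*)=\operatorname{span}\{p_j:a_j=m\}$ for every $m\in\mathbb Z^r$.
- **(A4)** For every $v\in\mathbb R^r\setminus\{0\}$, the map $t\mapsto\kappa(t)v\in\mathbb R^d$ is a submersion at $t_0$.

Condition (A3) combines (H3) and (H5) of [DU].

For rational wave vectors, take $r=0$, and let the dual lattice of $\Gamma$ be generated by $\mathbb Z^d$ and the differences of the wave vectors. Then (A4) is void. So Theorem 1(c) gives the theorem of [DU] without (H6) and without reversibility.

**Notation.** We use the maximum norm on $\mathbb R^j$ and $\mathbb C^j$. For a cube $Q$ of side $\rho$, let $\hat Q$ be the concentric complex polydisc of radius $8\rho$. We take $U$ so small that all data extend holomorphically and boundedly to $\hat U$. We may shrink $U$ finitely many times.

We treat $u$ and $v=u^*$ as independent unknowns. For $0\le\lambda\le2$, let $\mathcal Y_\lambda$ be the space of sequences $w=(u,v):\mathbb Z^r\to X^2$ with
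$$\|w\|_\lambda=\sum_me^{\lambda|m|^{1/2}}\|w_m\|<\infty .$$
This norm is submultiplicative under convolution, and we write $\|\cdot\|=\|\cdot\|_0$. Let $\iota_m:X^2\to\mathcal Y_\lambda$ be the inclusion at the site $m$. The norm of an operator $\mathcal P$ is determined by its columns:
$$\|\mathcal P\|_\lambda=\sup_me^{-\lambda|m|^{1/2}}\|\mathcal P\iota_m\|_\lambda .$$

The pairs $(u,u^*)$ are the fixed points of the conjugation $\mathcal C(u,v)=(v^*,u^*)$. For such a pair put $B_j=\langle u_{a_j},p_j\rangle$. Define $Pw$ and $\Pi w$ to be the pairs of this type whose first components are, at the site $m$,
$$\sum_{j:\,a_j=m}B_jp_j\qquad\text{and}\qquad\sum_{j:\,a_j=m}(\Pi_0B)_jp_j ,$$
respectively. Extend $P$ and $\Pi$ complex linearly in $w$ and holomorphically in $t$.

For $\theta\in\mathbb R^d$, let $\mathcal R(t,\theta)$ act at the site $m$ by
$$\operatorname{diag}\big((H(k_0+\kappa m+\theta)+c_0)^{-1},\ (H(-k_0+\kappa m+\theta)+c_0)^{-1}\big),$$
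and put $\mathcal D=1-(c_0+\omega_*)\mathcal R$. An omitted $\theta$ means $\theta=0$. For complex $(t,\theta)$ we apply $\mathcal R$ only at sites where $(1+|m|)|\operatorname{Im}t|+|\operatorname{Im}\theta|$ is small.

With $w^0=(u^0,u^{0*})$ and $f(w)=(u*u*v,\ v*v*u)$, we shall solve
$$F(w,t):=\mathcal Dw+\varepsilon^2\mathcal RG(w)=0,\qquad G(w)=\sigma f(w)-\Omega w+\Pi(w-w^0).\tag{3.1}$$
Apart from the term containing $\Pi$, this is (2.1) together with its conjugate. That term is shown to vanish in §6. We have $F(\mathcal Cw,\bar t)=\mathcal CF(w,t)$.

The derivative of $F$ is $F'(w)=\mathcal L(w,t,0)+\varepsilon^2\mathcal R\Pi$, where
$$\mathcal L(w,t,\theta)=\mathcal D(t,\theta)+\varepsilon^2\mathcal R(t,\theta)\big(\sigma f'(w)-\Omega\big).$$
Since $f'(w)$ is a convolution, $\mathcal L$ is *covariant*:

- shifting the sites by $m$ turns $\mathcal L(w,t,\theta)$ into $\mathcal L(w,t,\theta+\kappa m)$;
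- replacing $\theta$ by $\theta+h$, $h\in\mathbb Z^d$, conjugates it by the isometry $e^{ih\cdot x}$.

### 3.1. Lyapunov–Schmidt Decomposition

The projection $P$ commutes with $\mathcal R$, and $\mathcal DP=0$. By (A3), $\mathcal D+P$ is invertible at each site for $t=t_0$. Hence this holds for almost every $t\in U$. After shrinking $U$, it holds uniformly on $\hat U$ at the sites $|m|\le3\max|a_j|$. Put $\mathcal D^+=(\mathcal D+P)^{-1}(1-P)$, so that $\mathcal D\mathcal D^+=1-P$.

The ACMEs say that $PG(w^0)=0$. Therefore
$$w^1=w^0-\varepsilon^2\mathcal D^+\mathcal RG(w^0)\quad\text{satisfies}\quad\|F(w^1,t)\|_2\le C\varepsilon^4\ \text{ on }\hat U.\tag{3.2}$$
On $\operatorname{Ran}P$, the operator $\mathcal J=P\mathcal RG'(w^0)P$ is the complexification of $(c_0+\omega_*)^{-1}(D_A\mathbf F+\Pi_0)$. It is thus uniformly invertible on $\hat U$.

**Lemma 5.** *Let $\ell_0\ge3\max|a_j|$. Let $Q\subset U$ be a cube such that $\mathcal D+P$ has a bounded inverse on $\hat Q$ at all sites $|m|\le\ell_0$. On these sites define*
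$$\mathcal P_0=\varepsilon^{-2}\mathcal J^{-1}P+\mathcal D^+\big(1-\mathcal RG'(w^0)\mathcal J^{-1}P\big).$$
*For small $\varepsilon$, depending on $\ell_0$ and $Q$, we have $\|\mathcal P_0\|_\lambda\le C\varepsilon^{-2}$ with $C$ independent of $\ell_0$ and $Q$. Moreover, $\|F'(w)\mathcal P_0-1\|_\lambda\le\frac12$ whenever $\|w-w^0\|_\lambda\le\varepsilon$.*

*Proof.* The first claim is clear. The second follows from the identity
$$F'(w)\mathcal P_0-1=\mathcal R\big(G'(w)-G'(w^0)\big)\mathcal J^{-1}P+\varepsilon^2\mathcal RG'(w)\mathcal D^+\big(1-\mathcal RG'(w^0)\mathcal J^{-1}P\big).\qquad∎$$

If $r=0$, there is only one site. Then $z\mapsto z-F(w^1+\mathcal P_0z,t)$ is a contraction of a ball of radius $C\varepsilon^4$, and it commutes with $\mathcal C$ for real $t$. This solves (3.1) with $w=\mathcal Cw$ and $\|w-w^0\|\le C\varepsilon^2$. In §4 and §5 we assume $r\ge1$.

## 4. Elimination of Resonances

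A set has *degree at most $D$* if it is a Boolean combination of sign conditions on at most $D$ real polynomials of degree at most $D$. We take $D$ large. Exponents $C$ in expressions such as $D^C$ depend only on $n,d,r$. We write $B(x,h)$ for the open cube of radius $h$ about $x$. We use two facts.

**(S1)** A set defined from sets of degree at most $D$, by a first-order formula with boundedly many variables, has degree at most $D^C$. This is effective quantifier elimination [BPR, Theorem 14.16].

**(S2)** Let $S\subset\mathbb R^j$ have degree at most $D$ and lie in a cube of side $a\ge h$. The points $x$ for which $B(x,h)$ meets both $S$ and its complement form a set of measure at most $D^Cha^{j-1}$.

To see (S2), note that a line meets $S$ in at most $D^C$ intervals. So thickening $S$ by $h$ in one coordinate direction adds at most $D^Cha^{j-1}$ to its measure. Do this in each direction in turn, using (S1). Apply the result to $S$ and to its complement in a larger cube.

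A set $Z\subset U\times\mathbb R^d$ is *periodic* if it is $\mathbb Z^d$-invariant in the second variable. Its degree, and the measure of its fibers $Z_t$, then refer to one period.

We also use Cartan's estimate [L, Lecture 11]. If $g$ is holomorphic in $|z|\le2e$, with $g(0)=1$ and $|g|\le e^b$, then
$$\operatorname{mes}\{x\in[-1,1]:|g(x)|<e^{-\tau b}\}\le Ce^{-\tau}.$$

**Lemma 6.** *Let $Q\subset\mathbb R^n$ and $J\subset\mathbb R^d$ be cubes, and let $a,M,\tau\ge1$. Let $\mathcal A=1+\mathcal E+\mathcal K$, where $\mathcal E,\mathcal K$ are holomorphic families of operators on a Banach space, defined on $\hat Q\times\hat J$. Assume that*

- *$\|\mathcal E\|\le\frac12$ and $\|\mathcal K\|\le e^a$;*
- *$\mathcal K$ vanishes on a fixed closed subspace of codimension at most $M$;*
- *for some $\theta'\in J$, $\|\mathcal A(t,\theta')^{-1}\|\le e^a$ for all $t\in Q$.*

*Then there is a set $Z\subset Q\times J$ of degree at most $C\tau aM$, with $\operatorname{mes}Z_t\le Ce^{-\tau/2}\operatorname{mes}J$ for all $t$, such that $\|\mathcal A^{-1}\|\le e^{C\tau aM}$ on $(Q\times J)\setminus Z$.*

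*Proof.* The operator $\mathcal B=(1+\mathcal E)^{-1}\mathcal A$ differs from $1$ by an operator of rank at most $M$, and $g=\det\mathcal B$ is holomorphic. Put $b=2aM$. Bounding the eigenvalues of $\mathcal B$ gives $|g|\le e^b$ and $|g(t,\theta')|\ge e^{-b}$. The Cayley–Hamilton theorem gives $\|\mathcal B^{-1}\|\le e^{Cb}/|g|$.

Apply Cartan's estimate on the lines through $\theta'$ and integrate in polar coordinates. This shows that $\{\theta\in J:|g(t,\theta)|\le3e^{-\tau b}\}$ has measure at most $Ce^{-\tau/2}\operatorname{mes}J$. A Taylor polynomial $\tilde g$ of degree $C\tau b$ approximates $g$ on $Q\times J$ to within $e^{-\tau b}$. Take $Z=\{|\tilde g|\le2e^{-\tau b}\}$. ∎

By (A4) and compactness of the unit sphere, we may shrink $U$ so that
$$\{\kappa(t')m:t'\in B(t,h)\}\supset B(\kappa(t)m,\,c|m|h)\tag{4.1}$$
for all $m\ne0$ and all small cubes $B(t,h)\subset U$. This property is stable under $C^2$-small changes of $\kappa$.

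**Lemma 7.** *Suppose that $\kappa$ is a polynomial of degree at most $D$ satisfying (4.1). Let $Z$ be periodic, of degree at most $D$, with fibers of measure at most $\eta$. Then, for $1\le R\le R'$,*
$$\operatorname{mes}\{t\in U:\kappa(t)m\in Z_t\text{ for some }R\le|m|\le R'\}\le D^C/R+(DR')^C\eta^{1/d}.$$

*Proof.* Put $\rho=\eta^{1/d}$ and $h=cR\rho$. We may assume $R\ge D^C$ and $(DR')^C\rho\le1$ for a large $C$, since otherwise the bound is trivial.

The set $S_m=\{t:\kappa(t)m\in Z_t\}$ has degree at most $(DR')^C$. By (S2), the points $t\in S_m$ with $B(t,\rho)\not\subset S_m$ have total measure at most $(DR')^C\rho$, even after summing over $m$. By (4.1), all other points of $S_m$ lie in
$$S=\Big\{t\in U:\ B(\theta,h)\subset\bigcup_{|t'-t|<\rho}Z_{t'}\ \text{ for some }\theta\in[0,1]^d\Big\}.$$
This set does not depend on $m$. We show that $\operatorname{mes}S\le D^C/R$.

For $t\in S$, the admissible centers $\theta$ form a compact set. Let $\theta(t)$ be the lexicographically smallest one. By (S1), the set $S$ and the $O(1/h)$ sets $\{t\in S:\theta_i(t)<jh\}$, with $1\le i\le d$ and $0\le j\le1+1/h$, have degree at most $D^C$.

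Let $K$ be a power of $D$, to be fixed below. By (S2), the points $t$ for which $B(t,K\rho)$ meets one of these sets and also its complement have measure at most $D^CK\rho/h\le D^{C'}/R$.

Suppose that $t\in S$ is not such a point. Then $B(t,K\rho)\subset S$, and on this cube $\theta(\cdot)$ stays in one half-open grid cube $J$ of side $h$. Hence $J\subset B(\theta(t'),h)$ for all $t'\in B(t,K\rho)$. So, for each $\theta\in J$, the $\rho$-neighborhood of
$$Y_\theta=\{t'\in B(t,(K+1)\rho):\theta\in Z_{t'}\}$$
contains $B(t,K\rho)$. By (S2),
$$(2K\rho)^n\le\operatorname{mes}Y_\theta+D^C\rho(K\rho)^{n-1}.$$
For a suitable $K$ this gives $\operatorname{mes}Y_\theta\ge(K\rho)^n$. Integrating over $\theta\in J$, we obtain $(K\rho)^nh^d\le(4K\rho)^n\eta$, that is, $(cR)^d\le4^n$. This is a contradiction. ∎

**Proposition 8.** *There is $\delta\in(0,\frac1{10})$ such that the following holds for all large $\ell$. Let $Z$ be periodic, of degree at most $D=\exp((\log\ell)^{1/2})$, with fibers of measure at most $\eta=\exp(-(\log\ell)^{3/2})$. Then there is a set $E(Z,\ell)\subset U$ of measure at most $\ell^{-\delta}$ such that, for $t\notin E(Z,\ell)$:*

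*(a) $\kappa(t)m\notin Z_t$ for $\ell/2<|m|\le\ell$.*

*(b) For every $\theta$ there is $R\ge\ell^{2\delta}$, with $R^{2r+8}\le\ell^{1/2}$, such that $\theta+\kappa(t)m\notin Z_t$ for $R\le|m|\le R^{2r+8}$.*

*Proof.* Replace $\kappa$ by its Taylor polynomial of degree $\lceil(\log\ell)^2\rceil$, and each $Z_t$ by its $\eta$-neighborhood. It suffices to prove the claims for the new objects. By (S1) and (S2), the degree is now at most $D^C$, and the fibers have measure at most $D^C\eta$. Note that $D=\ell^{o(1)}$, while every power of $\eta$ is smaller than every negative power of $\ell$. Thus (a) follows from Lemma 7.

For (b), define the set
$$W^{d+1}=\{(t,v_1,\dots,v_{d+1}):\text{for some }\theta,\ \theta+v_i\in Z_t\text{ for all }i\},$$
which is periodic in each $v_i$. Choosing $\theta$ from an $\eta$-net and using (S2), we find
$$\operatorname{mes}W^{d+1}_t\le C\eta^{-d}(D^C\eta)^{d+1}\le D^{C'}\eta .$$

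Put $\eta'=\eta^{1/(2d(d+1))}$. Recursively, let $W^{i-1}$ consist of those $(t,v_1,\dots,v_{i-1})$ whose fiber in $W^i$ contains a cube of radius $\eta'$. All these sets have degree at most $D^C$. By (S2), fibers over points outside $W^{i-1}$ have measure at most $D^C\eta'$. Also $W^0=\emptyset$, since $t\in W^0$ would imply $\operatorname{mes}W_t^{d+1}\ge(\eta')^{d(d+1)}=\eta^{1/2}$.

Put $R_0'=1$, $R_1=\ell^{2\delta}$, $R_i'=R_i^{2r+8}$ and $R_{i+1}=(R_i')^{C_*+1}$, with $C_*$ as chosen below. Let $\mathcal N_i=\{m:R_i\le|m|\le R_i'\}$. Let $Z^i$ be the set of $(t,v)$ such that, for some $m_1\in\mathcal N_1,\dots,m_{i-1}\in\mathcal N_{i-1}$,
$$(t,\kappa m_1,\dots,\kappa m_{i-1})\notin W^{i-1}\quad\text{and}\quad(t,\kappa m_1,\dots,\kappa m_{i-1},v)\in W^i .$$
This set has degree at most $(DR'_{i-1})^C$, and its fibers have measure at most $(DR_{i-1}')^C\eta'$. By Lemma 7, we have $\kappa(t)m\notin Z^i_t$ for all $m\in\mathcal N_i$, outside a set of $t$ of measure at most
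$$(DR'_{i-1})^{C_*}/R_i+(DR'_i)^{C_*}(\eta')^{1/d}.$$
Here $C_*$ depends only on $n,d,r$. Choose $\delta$ so small that $R'_{d+1}\le\ell^{1/2}$. The total excluded measure is then at most $\ell^{-2\delta+o(1)}$.

For the remaining $t$, induction on $i$ gives $(t,\kappa m_1,\dots,\kappa m_i)\notin W^i$ for all $m_j\in\mathcal N_j$. For $i=d+1$ this says that, for every $\theta$, one of the annuli $\mathcal N_j$ contains no $m$ with $\theta+\kappa(t)m\in Z_t$. ∎

## 5. Regular Part of the Lyapunov–Schmidt Decomposition

*Scales* $\ell$ are large powers of $2$. Let $\ell_1$ and $\ell_2$ be the largest powers of $2$ not exceeding $(\log\ell)^{2/\delta}$ and $(\log\ell)^{4/\delta^2}$, respectively. Put $\lambda_\ell=1+\ell^{-1/10}$.

**Definition.** An *$\ell$-column* for $\mathcal L$ at the site $m$ is an operator $g:X^2\to\mathcal Y_0$, with values supported in $|m'-m|\le\ell$, such that
$$\|g\|\le e^{\ell^{1/4}},\qquad\|\mathcal Lg-\iota_m\|\le1/\ell .$$

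By covariance, an $\ell$-column for $\mathcal L(w,t,\theta+\kappa m)$ at $0$ gives one for $\mathcal L(w,t,\theta)$ at $m$.

Fix a large scale $\ell_0$. By §3.1, there is a family $\mathcal Q_{\ell_0}$ of half-open dyadic subcubes of $U$, of a common side $\rho_*$, which satisfy the hypothesis of Lemma 5 and cover $U$ up to measure $1/\ell_0$. From now on $\varepsilon$ is small, depending on $\ell_0$ and this family. Constants $C$ do not depend on $\ell_0$.

For $\ell\le\ell_0$ put $\mathcal Q_\ell=\mathcal Q_{\ell_0}$, $\rho_\ell=\rho_*$ and $w_\ell=w^1$. For $\ell>\ell_0$ put $\rho_\ell=\rho_*2^{-\ell_2}$. We write $U_\ell$ for the union of the cubes in $\mathcal Q_\ell$.

**Proposition 9.** *There are families $\mathcal Q_\ell$ of dyadic cubes of side $\rho_\ell$, with $U_\ell$ decreasing, and maps $w_\ell$ and periodic sets $Z_\ell$, with the following properties.*

**(I)** *Let $\ell>\ell_0$ and $Q\in\mathcal Q_\ell$. Then $w_\ell$ is holomorphic on $\hat Q$, is supported in $|m|\le2\ell$, and satisfies $w_\ell(\bar t)=\mathcal Cw_\ell(t)$ and*
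$$\|F(w_\ell,t)\|_{\lambda_\ell}\le\varepsilon^4e^{-2\ell^{1/3}},\qquad
\|w_\ell-w_{\ell/2}\|_{\lambda_{\ell/2}}\le\begin{cases}C\varepsilon^2,&\ell=2\ell_0,\\ \varepsilon^2e^{-\ell^{1/3}},&\ell>2\ell_0.\end{cases}$$

**(II)** *The set $Z_\ell$ has degree at most $\exp((\log\ell)^{5/\delta^2})$ and fibers of measure at most $e^{-\ell^\delta}$. If $t\in U_\ell$ and $(t,\theta)\notin Z_\ell$, then $\mathcal L(w_\ell(t),t,\theta)$ has an $\ell$-column at $0$.*

**(III)** *For $\ell>\ell_0$, $U_{\ell/2}\setminus U_\ell\subset E_\ell:=E(Z_{\ell_1},\ell)$.*

*Call $\ell$ elementary if $e^{\ell^{1/4}}\le\varepsilon^{-1/2}$. For elementary $\ell$, the set $Z_\ell=Z_\ell^0$ depends neither on $\varepsilon$ nor on $\ell_0$.*

Summing the increments in (I) gives, for all scales $s<\ell$,
$$\|w_\ell-w^0\|_{\lambda_\ell}\le C\varepsilon^2,\qquad\|w_\ell-w_s\|_{\lambda_\ell}\le e^{-s^{1/3}}.\tag{5.1}$$
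For $s\le\ell_0$ the second bound uses $C\varepsilon^2\le e^{-\ell_0^{1/3}}$.

*Proof.* Compact operators on $X$ are norm limits of finite rank operators. By compactness and periodicity, for real $(t,\theta)$ each block of $\mathcal D$ therefore satisfies
$$\|\mathcal D_m(t,\theta)-1+K\|\le\tfrac18\quad\text{for some }K\text{ with }\operatorname{rank}K\le C,\ \|K\|\le C.\tag{5.2}$$

**Step 0: (II) for elementary scales.** By (A3) and $r\ge1$, the set $\Sigma_{\omega_*(t_0)}$ is not all of $\mathbb R^d$. Hence it is a null set, and $\mathcal D_0(t_0,\theta)$ is invertible for almost every $\theta$.

Cover $[0,1)^d$ by finitely many small cubes $J$, and choose such a point $\theta'$ in each. After shrinking $U$ once and for all, (5.2) shows that Lemma 6 applies to $\mathcal D_0$ on each $U\times J$, with bounded $a$ and $M$. Take $\tau=\ell^{1/5}$, and let $Z_\ell^0$ be the periodic extension of the union of the resulting sets. It satisfies the degree and measure bounds in (II).

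Outside $Z_\ell^0$ we have $\|\mathcal D_0^{-1}\|\le e^{\ell^{1/4}}$. If $\ell$ is elementary, then $g=\iota_0\mathcal D_0^{-1}$ satisfies $\|\mathcal Lg-\iota_0\|\le C\varepsilon^{3/2}\le1/\ell$ for all $w$ in a fixed bounded set. All scales $\ell\le\ell_0$ are elementary.

Now let $\ell>\ell_0$, and assume the proposition for smaller scales.

**Step 1: the cubes.** By (II) at the scale $\ell_1$, Proposition 8 applies to $Z_{\ell_1}$. Let $\mathcal Q_\ell$ consist of the dyadic cubes $Q\subset U_{\ell/2}$ of side $\rho_\ell$ that contain a point $t_Q\notin E_\ell$. Fix one such point in each cube. Then (III) holds. The polydisc $\hat Q$ lies in the polydiscs of all ancestors of $Q$.

**Step 2: stability of columns.** Let $Q\in\mathcal Q_\ell$, $s\in\{\ell_1,\ell_2\}$ and $|m|\le\ell$. Let $g$ be an $s$-column at $m$ for $\mathcal L(w_s(t_Q),t_Q,\theta_0)$, with $\theta_0$ real. Let $0\le\lambda\le\lambda_s$ be such that
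$$e^{\lambda|m'|^{1/2}}\le2e^{\lambda|m|^{1/2}}\quad\text{for }|m'-m|\le5s.\tag{5.3}$$
We claim that
$$\|\mathcal L(w,t,\theta)g-\iota_m\|_\lambda\le\tfrac3s\,e^{\lambda|m|^{1/2}}\tag{5.4}$$
whenever $t\in\hat Q$, $|\theta-\theta_0|\le8\cdot2^{-s}$ and $\|w-w_s(t)\|_\lambda\le e^{-s^{1/3}}$.

Indeed, the original defect $\mathcal L(w_s(t_Q),t_Q,\theta_0)g-\iota_m$ is supported in $|m'-m|\le5s$. So it contributes at most $\frac2se^{\lambda|m|^{1/2}}$. By Cauchy's estimate,
$$\|w_s(t)-w_s(t_Q)\|_\lambda\le C\rho_\ell/\rho_s\le C2^{-\ell_2/2}.$$
The changes of $w$, $t$ and $\theta$ therefore contribute at most
$$C\big(e^{-s^{1/3}}+2^{-\ell_2/2}+\ell\rho_\ell+2^{-s}\big)\,e^{s^{1/4}}e^{\lambda|m|^{1/2}}\le\tfrac1se^{\lambda|m|^{1/2}}.$$

**Step 3: proof of (I).** Fix $Q\in\mathcal Q_\ell$ and put $\lambda=\lambda_{\ell/2}$. We define an approximate right inverse $\mathcal P$ on the sites $|m|\le\ell$, column by column.

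- For $|m|\le\ell_0$, use the columns of $\mathcal P_0(t)$.
- For $\ell'/2<|m|\le\ell'$ with $\ell_0<\ell'\le\ell$, let $Q'\in\mathcal Q_{\ell'}$ be the cube containing $Q$, and let $s=\ell'_1$. Use an $s$-column at $m$ for $\mathcal L(w_s(t_{Q'}),t_{Q'},0)$.

The columns of the second kind exist by Proposition 8(a) and (II). They are annihilated by $\Pi$, and (5.3) holds for them because $s\ll|m|^{1/2}$. Thus
$$\|\mathcal P\|_\lambda\le\pi:=C\varepsilon^{-2}+2e^{\ell_1^{1/4}}.$$

Let $\zeta$ be the bound for $\|F(w_{\ell/2},t)\|_\lambda$ given by (3.2) or by (I). Then $2\zeta\pi$ is at most the increment allowed in (I). Hence every $w$ supported in $|m|\le2\ell$ with $\|w-w_{\ell/2}(t)\|_\lambda\le2\zeta\pi$ satisfies the bounds (5.1) in the norm $\|\cdot\|_\lambda$. Lemma 5 and (5.4) now give
$$\|F'(w)\mathcal P-1\|_\lambda\le\tfrac12\quad\text{for these }w\text{ and all }t\in\hat Q.\tag{5.5}$$
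Replacing $\mathcal P(t)$ by $\frac12(\mathcal P(t)+\mathcal C\mathcal P(\bar t)\mathcal C)$ preserves these bounds and makes $\mathcal P$ compatible with $\mathcal C$.

Let $\chi$ be the restriction to $|m|\le\ell$. By (5.5), the map
$$z\mapsto z-\chi F(w_{\ell/2}+\mathcal Pz,t)$$
is a contraction of the ball $\{z=\chi z:\|z\|_\lambda\le2\zeta\}$. Its fixed point is holomorphic in $t$ and satisfies $z(\bar t)=\mathcal Cz(t)$. Put $w_\ell=w_{\ell/2}+\mathcal Pz$.

Then $\chi F(w_\ell,t)=0$. Since $(1-\chi)z=0$, (5.5) also gives $\|F(w_\ell,t)\|_\lambda\le2\zeta$. As this residual is supported in $|m|>\ell$,
$$\|F(w_\ell,t)\|_{\lambda_\ell}\le2\zeta e^{-(\lambda_{\ell/2}-\lambda_\ell)\ell^{1/2}}\le C\varepsilon^4e^{-c\ell^{2/5}}\le\varepsilon^4e^{-2\ell^{1/3}} .$$
This proves (I).

**Step 4: proof of (II) for non-elementary $\ell$.** Divide $[0,1)^d$ into cubes $J$ of side $2^{-\ell_1}$, with centers $\theta_J$. Fix $Q\in\mathcal Q_\ell$ and $J$, and write $\mathcal L=\mathcal L(w_\ell(t),t,\theta)$ on $\hat Q\times\hat J$.

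Let $R$ be given by Proposition 8(b) for $(t_Q,\theta_J)$, and let $\Lambda=\{|m|\le R^{2r+8}\}$. Every site $m\in\Lambda$ with $|m|\ge R$ has an $\ell_1$-column $g_m$ for $\mathcal L(w_{\ell_1}(t_Q),t_Q,\theta_J)$.

Since $(3R)^re^{-\ell_2^\delta}<\operatorname{mes}J$, there is $\theta'\in J$ with $(t_Q,\theta'+\kappa(t_Q)m)\notin Z_{\ell_2}$ for all $|m|<R$. Each of these inner sites has an $\ell_2$-column $g_m$ for $\mathcal L(w_{\ell_2}(t_Q),t_Q,\theta')$.

Let $K_m$ be given by (5.2) at $(t_Q,\theta_J)$. Define $\mathcal P$ on $\Lambda$ by
$$\mathcal P\iota_m=g_m\quad(|m|\ge R),\qquad\mathcal P\iota_m=\iota_m+g_mK_m\quad(|m|<R).$$

For $|m|\ge R$, (5.1) and (5.4) give $\|(\mathcal L\mathcal P-1)\iota_m\|\le3/\ell_1$ on $\hat Q\times\hat J$. For $|m|<R$,
$$(\mathcal L\mathcal P-1)\iota_m=(\mathcal L\iota_m-\iota_m+\iota_mK_m)+(\mathcal Lg_m-\iota_m)K_m .$$
By (5.2), the first term has norm at most $\frac14$. The second has norm at most $e^{\ell_2}$ and vanishes on $\ker K_m$. At $\theta=\theta'$ its norm is at most $C/\ell_2\le\frac14$, by (5.4).

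Hence $\mathcal A=1_\Lambda\mathcal L\mathcal P$, acting on sequences supported in $\Lambda$, satisfies $\|\mathcal A(t,\theta')^{-1}\|\le2$. Lemma 6 applies to it with $a=\ell_2$, $M=CR^r$ and $\tau=R$. Let $Z_\ell$ be the periodic extension of the union of the resulting sets, over all $Q$ and $J$.

The fibers of $Z_\ell$ have measure at most $C\exp(-\ell^{2\delta}/2)\le e^{-\ell^\delta}$. The degree is at most $\ell\rho_\ell^{-n}2^{d\ell_1}$. Since $\ell$ is not elementary and $\varepsilon$ is small, we have $\rho_*^{-1}\le\ell$. So the degree bound in (II) holds.

Now let $(t,\theta)\in(Q\times J)\setminus Z_\ell$. Then $\|\mathcal A^{-1}\|\le\exp(R^{r+2})$. Put $z=\mathcal A^{-1}\iota_0$ and $g=\mathcal Pz$. Then $g$ is supported in $|m|\le\ell$, and $\|g\|\le\exp(R^{r+3})\le e^{\ell^{1/4}}$. Also $\mathcal Lg=\iota_0$ on $\Lambda$, so it remains to estimate $\mathcal Lg$ outside $\Lambda$.

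Split $z=z'+z''$ into its parts on $|m|<R$ and $|m|\ge R$. Take $\lambda=1/\ell_1$, for which (5.3) holds with $s=\ell_1$ at every site. Using the support of $\mathcal Pz'$, and (5.4) for $z''$, we get
$$\|\mathcal L\mathcal Pz'\|_\lambda\le Ce^{2R}\|z\|,\qquad\|(\mathcal L\mathcal P-1)z''\|_\lambda\le\tfrac12\|z''\|_\lambda .$$
The operator
$$\mathcal Lg=\mathcal L\mathcal Pz'+z''+(\mathcal L\mathcal P-1)z''$$
vanishes at the sites $m\in\Lambda$ with $|m|\ge R$. Hence $\|z''\|_\lambda\le2\|\mathcal L\mathcal Pz'\|_\lambda$, and so $\|\mathcal Lg\|_\lambda\le\exp(2R^{r+2})$. Outside $\Lambda$ the weight exceeds $\exp(R^{r+4}/\ell_1)$. Therefore
$$\|\mathcal Lg-\iota_0\|\le\exp\big(2R^{r+2}-R^{r+4}/\ell_1\big)\le1/\ell .$$
Thus $g$ is an $\ell$-column, and the induction is complete. ∎

## 6. Singular Part of the Lyapunov–Schmidt Decomposition, Persistence

*Proof of Theorem 1.* Let $t\in\bigcap_\ell U_\ell$. By (I), $w_\ell(t)$ converges in $\mathcal Y_1$ to a solution $w=(u,u^*)$ of (3.1) with $\|w-w^0\|_1\le C\varepsilon^2$. For $r=0$, such a solution was found in §3.1 for every $t\in U$.

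**The auxiliary term vanishes.** Let $\mathcal S(u)_m$ denote the left side of (2.1). Put $B_j=\langle u_{a_j},p_j\rangle$ and $e=\Pi_0(B-A(t))$. Equation (3.1) says that
$$\mathcal S(u)_m=-\varepsilon^2\sum_{j:\,a_j=m}e_jp_j .$$
For every $\nu=(\nu_0,\nu')$ we have
$$\operatorname{Re}\sum_m\big\langle\mathcal S(u)_m,\ i(\nu_0+\nu'\cdot m)u_m\big\rangle=0 .$$
For the linear terms this follows from self-adjointness. The cubic term contributes a multiple of the derivative of $\sum_m\|(u*u^*)_m\|_{L^2}^2$ along the flow $u_m\mapsto e^{is(\nu_0+\nu'\cdot m)}u_m$, and this quantity is invariant. All sums converge absolutely.

Thus $e\perp T_\nu B$ for all $\nu$, and $e=0$ by Lemma 4(i). So $u$ solves (2.1), and $(\varepsilon,t)$ is admissible. By (2.1), the series (1.2) converges in $W^{2,q}_{\rm loc}$. This proves (c).

**Measure estimates.** Put
$$\mathcal N(\ell_0)=(U\setminus U_{\ell_0})\cup\bigcup_{\ell>\ell_0}E(Z^0_{\ell_1},\ell).$$
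This set is independent of $\varepsilon$ and has measure at most $C\ell_0^{-\delta}$.

Let $t\notin\mathcal N(\ell_0)$ be non-admissible. By (III), $t$ lies in some $E_\ell$ for which $\ell_1$ is not elementary. For such $\ell$ we have $\log\ell\ge(|\log\varepsilon|/2)^{2\delta}$. Summing $\ell^{-\delta}$ over these scales gives, for $\varepsilon<\varepsilon_0(\ell_0)$,
$$\operatorname{mes}\{t\in U\setminus\mathcal N(\ell_0):(\varepsilon,t)\text{ is not admissible}\}\le C\exp(-c|\log\varepsilon|^{2\delta}).\tag{6.1}$$
As $\ell_0$ is arbitrary, (a) follows.

The admissible pairs form a relatively closed subset of $(0,1)\times U$. Indeed, the weighted bound and the $W^{2,q}$ bound on each $u_m$ make the corresponding solutions precompact in $\mathcal Y_0$.

So we may integrate (6.1) against $d\varepsilon/\varepsilon$ and apply Fubini's theorem. The integral is finite, which proves (b) for almost every $t\notin\mathcal N(\ell_0)$. Now let $\ell_0\to\infty$. ∎

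## 7. ACMEs for Generic Wave Vectors

*Proof of Corollary 2.* We take $\Gamma=\mathbb Z^d$.

We first recall Thomas's argument [T] that $\Sigma_\omega$ contains no line segment. If it did, it would contain the whole line, by the analytic Fredholm theorem. Being closed and periodic, it would then contain a line $k+\mathbb Re$ with $e\in\mathbb Z^d\setminus\{0\}$. Hence $\omega$ would be an eigenvalue of $H(k+ze)$ for all $z\in\mathbb C$.

Choose $\operatorname{Re}z$ so that $(k+e\operatorname{Re}z)\cdot e=\frac12$. Then $|\operatorname{Im}(h+k+ze)^2|\ge|\operatorname{Im}z|$ for all $h\in\mathbb Z^d$. So $H(k+ze)-\omega$ is invertible when $|\operatorname{Im}z|>\|V\|_\infty$, a contradiction.

It follows that $\Sigma_\omega$ is a null set. For $d\ge2$ it also follows that the analytic hypersurface $\Sigma_\omega^{\rm reg}$ has no flat piece. Hence the group velocities at $k^{(1)},\dots,k^{(N)}$ are pairwise non-parallel for almost every tuple. At such a tuple, the map
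$$(k^{(j)})_j\mapsto\sum_jc_jk^{(j)}\tag{7.1}$$
is a submersion on $(\Sigma_\omega^{\rm reg})^N$ whenever two of the $c_j$ are non-zero.

(i) Let $t$ be a local analytic coordinate on $(\Sigma^{\rm reg}_{\omega_*})^N$. Put $k_0=k^{(1)}$, and let $\kappa$ have the columns $k^{(j)}-k^{(1)}$, $j\ge2$. The eigenvalues are simple, so (A2) holds.

For $v\neq0$, the map $t\mapsto\kappa v$ has the form (7.1) with $c\ne0$ and $\sum c_j=0$. This gives (A4) almost everywhere. If $m$ is not a label, then $k_m$ has the form (7.1) with integers $c_j$ of sum one, at least two of them non-zero. So $k_m\notin\Sigma_{\omega_*}$ for almost every $t$, which gives (A3).

(ii) Include $\omega_*$ among the parameters, and add the column $2k^{(1)}$ to $\kappa$. For $v\ne0$, the map $t\mapsto\kappa v$ has the form (7.1) with $c\ne0$. If only one $c_j$ is non-zero, it is still a submersion, because $k^{(j)}$ now ranges over an open set. So (A4) holds almost everywhere, and (A3) is assumed.

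In both cases, consider all pairs $(t,A)$ such that (A3) and (A4) hold at $t$ and $A$ is a non-degenerate solution. By Lemma 4(ii) and the Lindelöf property, these are covered, up to symmetry, by countably many of the branches in Theorem 1. The symmetries of (2.2) extend to (2.1). So Theorem 1(b), with Fubini's theorem in case (ii), proves the corollary. ∎

In case (i) the labels are affinely independent, and the ACMEs reduce to
$$\sigma\sum_lM_{jl}|A_l|^2A_j=\Omega A_j,\qquad M_{jl}=(2-\delta_{jl})\int_{(-\pi,\pi]^d}|\xi_j|^2|\xi_l|^2dx .$$
A solution with all $A_j\ne0$ is non-degenerate exactly when $\det M\ne0$. It is then given by $|A_j|^2=\sigma\Omega\,(M^{-1}\mathbf 1)_j$.

Suppose that all $k^{(j)}$ are close to one regular point. Then $M$ is close to $\mu(2\,\mathbf 1\mathbf 1^T-1)$ for some $\mu>0$. So $M$ is invertible, and $M^{-1}\mathbf 1$ has positive entries. Taking $\Omega=\sigma$, we obtain quasi-periodic NLBs with any number of carriers at every frequency with $\Sigma_{\omega_*}^{\rm reg}\ne\emptyset$.

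## 8. A Counterexample in One Dimension

We work in the setting of Theorem 3. Let $\xi$ be the normalized first-band Bloch wave at $k\in(0,\frac12)$. Put
$$\mu=\int_0^{2\pi}|\xi|^4dx,\qquad A=(3\mu)^{-1/2},\qquad y_\psi=2A\operatorname{Re}(e^{i\psi}\xi).$$
The level set is $\pm k+\mathbb Z$. Hence, for irrational $k$, the carriers $\xi,\bar\xi$ satisfy (A1)–(A4) with $t=k$, $k_0=k$ and $\kappa=2k$. The ACMEs are those of §7 with $M_{jl}=(2-\delta_{jl})\mu$, and $A_1=A_2=A$ is a non-degenerate solution.

With $\phi=\varepsilon y$, equation (1.1) becomes
$$y''=(\beta V_0-\omega_*)y+\varepsilon^2(1-|y|^2)y.\tag{8.1}$$

**Lemma 10.** *Let $k\in(0,\frac12)$ be rational, with $k\ne\frac14$. For all but countably many $\beta$, there are $\psi_0$ and $\eta,\varepsilon_k>0$ such that, for $0<\varepsilon<\varepsilon_k$, no solution of (8.1) satisfies $\sup_{\mathbb R}|y-y_{\psi_0}|\le\eta$.*

*Proof.* Let $T\in2\pi\mathbb N$ be a period of $\xi$, and let $W=2\operatorname{Im}(\bar\xi\xi')\ne0$. Write $(y,y')=B_1(\xi,\xi')+B_2(\bar\xi,\bar\xi')$. Then
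$$iWB_1'=\varepsilon^2(1-|y|^2)y\bar\xi,\qquad iWB_2'=-\varepsilon^2(1-|y|^2)y\xi .\tag{8.2}$$

*The period map.* For real solutions, $B_1=\overline{B_2}=\sqrt Ie^{i\psi}$. Since $2k,4k\notin\mathbb Z$, integration of (8.2) over one period gives
$$I_+=I+O(\varepsilon^4),\qquad\psi_+=\psi+c\,\varepsilon^2(I-A^2)+O(\varepsilon^4),\qquad c\ne0 .$$
This map is analytic in $(I,\psi,\varepsilon^2,\beta)$. The equation $\psi_+=\psi$ has an analytic solution $I=I_*(\psi)=A^2+O(\varepsilon^2)$. Let $\Phi(\psi)$ be the value of $I_+-I$ on this curve. In the variable $Y=I-I_*(\psi)$, the map reads
$$\psi_+-\psi=\varepsilon^2(c+O(\varepsilon^2))Y,\qquad Y_+=(1+O(\varepsilon^4))Y+\Phi(\psi).\tag{8.3}$$

*The function $\Phi$ is not trivial.* Write $\Phi=\sum_j\varepsilon^{2j}\Phi_j(\psi,\beta)$. The coefficients are analytic in $\beta\in\mathbb R$, because the first band is simple at $k$. Suppose that they all vanish identically in $\psi$ for uncountably many $\beta$. Then they vanish for all $\beta$.

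Fix a small $\varepsilon$. For small $\beta$, the curve $I=I_*(\psi)$ then consists of fixed points, and it contains all fixed points near $I=A^2$. For $\beta=0$, equation (8.1) is autonomous. So it has a $T$-periodic solution $\tilde y\ne0$, all of whose translates continue analytically in $\beta$ as $T$-periodic solutions.

Differentiate (8.1) with respect to $\beta$ at $\beta=0$, and test with the derivative of the translate. This gives
$$\int_0^TV_0'(x)\,\tilde y(x+s)^2\,dx=0\quad\text{for all }s .$$
Hence $\tilde y^2$ has no Fourier component at any non-zero integer frequency.

On the other hand, $\tilde y$ solves the Duffing equation $y''=-(k^2-\varepsilon^2)y-\varepsilon^2y^3$, so it is a rescaled Jacobi function $\operatorname{cn}$. All harmonics of $\operatorname{cn}^2=1-\operatorname{sn}^2$ are non-zero [DLMF, 22.11.13]. Since $T\in2\pi\mathbb N$, some harmonic of $\tilde y^2$ has a non-zero integer frequency. This is a contradiction.

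So, for all but countably many $\beta$, there is a first coefficient $\Phi_j$ that is not identically zero in $\psi$. Choose $\psi_0$ with $\Phi_j(\psi_0,\beta)\ne0$.

Suppose now that $\sup|y-y_{\psi_0}|\le\eta$, with $\eta$ and $\varepsilon$ small. By (8.1), $B_1$ and $\overline{B_2}$ stay within $C(\eta+\varepsilon^2)$ of $Ae^{i\psi_0}$.

*Reduction to real solutions.* By (8.2), $|B_1|^2-|B_2|^2$ is constant, and
$$(\arg B_1B_2)'=\frac{\varepsilon^2(|B_1|^2-|B_2|^2)}{W|B_1B_2|^2}\,(1-|y|^2)\operatorname{Re}(B_1\overline{B_2}\xi^2).$$
Over each period, the mean of $(1-|y|^2)\operatorname{Re}(B_1\overline{B_2}\xi^2)$ is $-A^4\mu/2\pi+O(\eta+\varepsilon^2)$, which is negative. As $\arg B_1B_2$ is bounded, we must have $|B_1|=|B_2|$. Then $\arg B_1B_2$ is constant. After multiplication by a constant phase close to $1$, the solution $y$ is real.

*Escape.* Along the orbit, $\Phi$ has a fixed sign and is bounded away from zero. Say $\Phi\ge b>0$; the other sign is treated in the same way. Consider $Y$ at one iterate. If $Y\ge0$, then (8.3) gives $Y\ge b$ at all later iterates. If $Y<0$, it gives $Y\le-b/2$ at all earlier iterates. In either case $\psi$ moves monotonically, by steps bounded below, and leaves the neighborhood of $\psi_0$. This is a contradiction. ∎

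*Proof of Theorem 3.* Let $\beta$ avoid the countably many values excluded by Lemma 10, for all rational $k$. Fix such a $k$ and $j\in\mathbb N$. Choose $b<\min(\varepsilon_k,1/j)$ with $jb^2\le\eta$.

We claim that, for all $k'\ne k$ close to $k$ and all $\varepsilon\in[b/j,b]$, no solution at $k'$ satisfies (1.3) with $C=j$.

Otherwise there are such solutions along sequences $k'\to k$ and $\varepsilon'\to\varepsilon\in[b/j,b]$. Translation by $lT$, $l\in\mathbb Z$, multiplies the Bloch wave at $k'$ by $e^{i(k'-k)lT}$. These factors become dense in the unit circle as $k'\to k$. So, after suitable translations, the approximations converge locally uniformly to $\varepsilon y_{\psi_0}$. By the Arzelà–Ascoli theorem, a subsequence of the solutions converges as well. The limit is $\varepsilon y$, where $y$ solves (8.1) at $k$ and $\sup|y-y_{\psi_0}|\le jb^2\le\eta$. This contradicts Lemma 10.

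The union $O_j$ of these punctured neighborhoods is open and dense in $(0,\frac12)$. The irrational points of $\bigcap_jO_j$ form a dense $G_\delta$ set. For each such point and each $j\ge C$, there is $b<1/j$ such that the values of $\varepsilon$ admitting a solution with (1.3) fill at most the fraction $1/j$ of $(0,b)$. ∎
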